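\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{\bf\Large Capacitary Trapping and Monotone Heat Flow:\\
A Short Proof of the Sharp Hardy Principle
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 26D10; Secondary 31B15, 35K05.
\endgraf {\it Key words and phrases}. Hardy inequality, capacitary distance,
equilibrium measure, heat equation.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract:}\quad
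Chen, Xiao, Yang, Yuan, and Zhang solved a problem of Maz'ya by showing that
every open subset of $\R^n$, $n\ge3$, supports a Hardy inequality for the
capacitary distance $d_\alpha$, with a constant $C_n\alpha^{-2}$ of optimal
order. We give a short proof of their theorem, including its explicit constant
and its sharpness. One integration by parts shows that
$\frac12\sup_{t>0}q(t,x)^2/t$ is a Hardy weight whenever $q$ is a subsolution of
the heat equation that starts from zero, increases in time, and stays below one.
We then write down such a $q$ in terms of the Gaussian kernel. Beyond calculus,
the proof needs only the classical description of capacity by measures with
bounded potential.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Suppose that a region is initially cold and is heated from its complement, the
temperature never exceeding one. A point warms up quickly if the complement has
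large capacity near it. Does quick warming also make it expensive, in Dirichlet
energy, for a test function to concentrate at that point? A direct computation
shows that it does, and this is enough to prove the capacitary Hardy inequality
of Chen, Xiao, Yang, Yuan, and Zhang \cite{CXYYZ}.

Throughout, $n\ge3$, the set $\Omega\subset\R^n$ is open, and
$F:=\R^n\setminus\Omega$.

\subsection{Heating profiles and the capacitary distance}

The \emph{Newtonian capacity} of a compact set $K\subset\R^n$ is
\begin{align*}
\capa(K):=\inf\left\{\int_{\R^n}|\nabla\varphi|^2\dd x:
\varphi\in C_{\rm c}^\infty(\R^n),\ \varphi\ge1\text{ on }K\right\}.
\end{align*}
A closed ball of radius $r$ has capacity $\kappa_nr^{n-2}$, where
$\kappa_n:=n(n-2)|B(0,1)|$. For $\alpha\in(0,1]$, the \emph{capacitary distance}
of $x\in\Omega$ is
\begin{align}\label{eq:distance}
d_\alpha(x)=d_{\alpha,\Omega}(x):=\inf\left\{r>0:
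\capa\left(\overline{F\cap B(x,r)}\right)\ge\alpha\kappa_nr^{n-2}\right\}.
\end{align}

We call $q\in C^\infty([0,\infty)\times\Omega)$ a \emph{heating profile} on
$\Omega$ if
\begin{align}\label{eq:profile}
q(0,\cdot)=0,\qquad q<1,\qquad\text{and}\qquad 0\le\partial_tq\le\Delta q.
\end{align}
In particular, $q\ge0$. Nothing is required of $q$ at $\partial\Omega$.

\subsection{The Hardy principle and its optimality}

As in \cite{CXYYZ}, put
\begin{align}\label{eq:constants}
a_n:=1-2^{2-n},\qquad
T_n:=\frac1{4\pi}\left(\frac{4\kappa_n}{na_n}\right)^{\frac2n},\qquad
C_n:=\frac{8T_n}{a_n^2}.
\end{align}
Our main tool turns any heating profile into a Hardy weight.

\begin{theorem}\label{thm:energy}
If $q$ is a heating profile on $\Omega$ and $u\in C_{\rm c}^\infty(\Omega)$, then
\begin{align*}
\int_\Omega u(x)^2\,\sup_{t>0}\frac{q(t,x)^2}{t}\dd x
\le2\int_\Omega|\nabla u|^2\dd x.
\end{align*}
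\end{theorem}

Each compact piece of the complement supplies a profile whose size reflects its
capacity.

\begin{theorem}\label{thm:heating}
For every compact $K\subset F$ there is a heating profile $q_K$ on $\Omega$ such
that, whenever $x\in\Omega$, $R>0$, and $K\subset\overline{B(x,R)}$,
\begin{align*}
q_K\left(T_nR^2,x\right)\ge\frac{a_n}2\,\frac{\capa(K)}{\kappa_nR^{n-2}}.
\end{align*}
\end{theorem}

Applying Theorem~\ref{thm:energy} to a smoothed maximum of these profiles gives
part (i) of the next result, which is the main theorem of \cite{CXYYZ}
(Theorem~1.3 there).

\begin{theorem}[Chen--Xiao--Yang--Yuan--Zhang]\label{thm:main}
Let $n\ge3$.
\begin{itemize}
\item[\rm(i)] If $\Omega\subset\R^n$ is open, $\alpha\in(0,1]$, and
$u\in C_{\rm c}^\infty(\Omega)$, then
\begin{align*}
\int_\Omega\frac{u^2}{d_\alpha^2}\dd x
\le\frac{C_n}{\alpha^2}\int_\Omega|\nabla u|^2\dd x.
\end{align*}
\item[\rm(ii)] For each $\alpha\in(0,1]$ one can find a bounded connected open
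set $\Omega_\alpha$ and a nonzero $u_\alpha\in C_{\rm c}^\infty(\Omega_\alpha)$
with
\begin{align*}
\int_{\Omega_\alpha}\frac{u_\alpha^2}{d_{\alpha,\Omega_\alpha}^2}\dd x
\ge\frac{c_n}{\alpha^2}\int_{\Omega_\alpha}|\nabla u_\alpha|^2\dd x,
\end{align*}
where $c_n>0$ depends only on $n$.
\end{itemize}
\end{theorem}

\subsection{Earlier work and structure of the proof}

The inequality in (i) was proposed by Maz'ya \cite[Problem~8]{Mazya}. It extends
the quadratic Hardy inequality for sets with uniformly thick complement, due to
Ancona \cite{Ancona}, Lewis \cite{Lewis}, and Wannebo \cite{Wannebo}. The first
proof \cite{CXYYZ} combines Maz'ya's isocapacitary criterion, a spectral estimate
for the killed Brownian semigroup, and bounds for eventual and late hitting of a
compact set. Hara \cite{Hara}, building on a linear version cited there, and Chen,
Frank, Xiao, Yang, Yuan, and Zhang \cite[Section~2]{CFXYYZ} gave analytic proofs
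that work in $L^p$. They use dyadic truncation, an energy estimate for Dirichlet
resolvents, and comparison with a capacitary barrier, which is bounded below by
Harnack inequalities. The argument of \cite[Section~2]{Hara} is the shortest
earlier one that we know.

These three proofs have a common outline: reduce to test functions equal to one
on a given set, solve a family of Dirichlet problems in $\Omega$, and compare the
solutions with a local potential. The present proof has none of these steps.
Theorem~\ref{thm:energy} treats an arbitrary test function directly, so no
truncation or isocapacitary criterion is needed. It also accepts subsolutions
without boundary conditions, so explicit functions can be inserted into it. Thus
we use no semigroup or resolvent of $\Omega$, no comparison principle, and no
Harnack inequality. On the other hand, we treat only the quadratic inequality and
not the extensions in \cite{CFXYYZ,Hara}.

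Several ingredients are borrowed. Measuring a Hardy weight by the time needed to
reach a given level, and estimating it by the Cauchy--Schwarz inequality in time,
are ideas of \cite{CXYYZ}. Completing a square with a logarithmic gradient is the
classical vector field method for Hardy inequalities. The function $q_K$ is
Chung's formula for the distribution of the last exit time from $K$
\cite{Chung}, although we do not use this interpretation. Time integrals of heat
kernels serve to bound hitting probabilities in \cite{GSC} and to construct Hardy
weights in \cite{BDK}. The smoothed maximum is a standard device, and a countable
family of balls is used in a similar way in \cite{CFXYYZ}. The example for (ii),
a tube of codimension two with a logarithmic test function, is that of
\cite{CXYYZ}; we only shorten its verification. What we add is the identity
\eqref{eq:identity} and its application to explicit subsolutions.

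Sections~\ref{sec:capacity} and~\ref{sec:energy} prove Theorems~\ref{thm:heating}
and~\ref{thm:energy}, respectively. Sections~\ref{sec:hardy} and~\ref{sec:sharp}
prove the two parts of Theorem~\ref{thm:main}. Section~\ref{sec:brownian}, on
which nothing else depends, recovers the two probabilistic theorems of
\cite{CXYYZ}.

\subsection{Notation}

Functions are real valued, measures are nonnegative Borel measures, and $B(x,r)$
is an open ball. The operators $\nabla$ and $\Delta$ act in the space variable.
We set $\inf\emptyset:=\infty$ and $1/\infty:=0$. The measurability of $d_\alpha$,
which is checked in \cite{CXYYZ}, plays no role below. We bound $d_\alpha^{-2}$
from above in (i), and from below in (ii), by Borel functions, so the left sides
may be read as an upper and a lower integral, respectively.

\section{Capacity and truncated equilibrium potentials}\label{sec:capacity}

This section recalls the one result that we quote and uses it to construct $q_K$.

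\subsection{Classical facts}

The Newtonian potential of a measure $\mu$ is
$U^\mu(x):=\kappa_n^{-1}\int|x-y|^{2-n}\dd\mu(y)$. The following dual description
of capacity is classical; see, for instance, \cite[Chapter~II]{Landkof} and
\cite[Section~11.15]{LiebLoss}.

\begin{lemma}\label{lem:dual}
For every compact $K\subset\R^n$,
\begin{align*}
\capa(K)=\max\left\{\mu(K):\operatorname{supp}\mu\subset K,\
U^\mu\le1\text{ on }\R^n\right\}.
\end{align*}
\end{lemma}

We also need two elementary formulas. By Newton's formula, the uniform
probability measure $\sigma_r$ on $\partial B(0,r)$ satisfies
\begin{align}\label{eq:newton}
\kappa_nU^{\sigma_r}(x)=\max\{r,|x|\}^{2-n}.
\end{align}
The Gaussian kernel $g_t(\rho):=(4\pi t)^{-n/2}e^{-\rho^2/(4t)}$ satisfies, for
$\rho>0$,
\begin{align}\label{eq:green}
\int_0^\infty g_t(\rho)\dd t=\frac1{\kappa_n\rho^{n-2}}.
\end{align}

\subsection{The profile of a compact set}

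\begin{proof}[Proof of Theorem~\ref{thm:heating}]
Let $\mu$ attain the maximum in Lemma~\ref{lem:dual}, and define
\begin{align*}
q_K(t,x):=\int_0^t\int_Kg_s(|x-y|)\dd\mu(y)\dd s,\qquad t\ge0,\ x\in\Omega.
\end{align*}
For $x\ne y$, the kernel $g_s(|x-y|)$, extended by zero to $s\le0$, is smooth and
solves the heat equation. Since $K$ is compact and disjoint from $\Omega$, the
function $q_K$ is smooth on $[0,\infty)\times\Omega$, vanishes at $t=0$, and
satisfies
\begin{align*}
\Delta q_K(t,x)=\int_Kg_t(|x-y|)\dd\mu(y)=\partial_tq_K(t,x)\ge0.
\end{align*}
If $\mu=0$, then $q_K=0$; otherwise $q_K<U^\mu\le1$ by \eqref{eq:green}. Hence
$q_K$ is a heating profile.

Let $K\subset\overline{B(x,R)}$. Since $g_s$ is decreasing and
$g_s\le(4\pi s)^{-n/2}$, formula \eqref{eq:green} gives
\begin{align*}
q_K\left(T_nR^2,x\right)\ge\capa(K)\int_0^{T_nR^2}g_s(R)\dd s
\ge\frac{\capa(K)}{\kappa_nR^{n-2}}\,(1-\varepsilon_n),
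\end{align*}
where
\begin{align*}
\varepsilon_n:=\kappa_n\int_{T_n}^\infty(4\pi s)^{-\frac n2}\dd s
=\frac{na_nT_n}{2(n-2)}.
\end{align*}

It remains to check that $\varepsilon_n\le1-\frac{a_n}2$, a computation that
serves only to match the constants of \cite{CXYYZ}. By \eqref{eq:constants},
\begin{align*}
(4T_n)^{\frac n2}=\frac{4(n-2)}{a_n\Gamma(\frac n2+1)}.
\end{align*}
For $n=3$ this is less than $8$, so $T_3<1$ and
$\varepsilon_3<\frac34=1-\frac{a_3}2$. For $n\ge4$ we have
$4(n-2)\le2^{n/2}\Gamma(\frac n2+1)$, by inspection for $n=4,5$ and by induction
from $n$ to $n+2$. Hence $a_nT_n\le a_n^{2/n}T_n\le\frac12$ and
$\varepsilon_n\le\frac12\le1-\frac{a_n}2$.
\end{proof}

\section{An energy principle for monotone subsolutions}\label{sec:energy}

In this section we obtain Theorem~\ref{thm:energy} by differentiating a
localized Fisher information of $1-q$.

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
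Put
\begin{align*}
E(t):=\frac12\int_\Omega u^2\,\frac{|\nabla q|^2}{1-q}\dd x
\quad\text{and}\quad b:=\frac{\nabla q}{1-q},
\quad\text{so that}\quad
\operatorname{div}b=\frac{\Delta q}{1-q}+|b|^2.
\end{align*}
All these functions are smooth and $u$ has compact support. We may therefore
differentiate under the integral sign and integrate by parts:
\begin{align}
E'(t)&=\int_\Omega\left[u^2\,b\cdot\nabla\partial_tq
+\frac12u^2|b|^2\,\partial_tq\right]\dd x\notag\\
&=-\int_\Omega\partial_tq\left[u^2\frac{\Delta q}{1-q}
+\frac12u^2|b|^2+2u\,b\cdot\nabla u\right]\dd x\notag\\
&=\int_\Omega\partial_tq\left[2|\nabla u|^2-u^2\frac{\Delta q}{1-q}
-\frac12|ub+2\nabla u|^2\right]\dd x.\label{eq:identity}
\end{align}
By \eqref{eq:profile}, $\frac{\Delta q}{1-q}\ge\partial_tq\ge0$, and hence
\begin{align*}
E'(t)+\int_\Omega u^2(\partial_tq)^2\dd x
\le2\int_\Omega|\nabla u|^2\,\partial_tq\dd x.
\end{align*}
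Integrate over $(0,T)$, using $E(0)=0$, $E(T)\ge0$, and
$\int_0^T\partial_tq\dd t=q(T,\cdot)<1$. Letting $T\to\infty$, we obtain
\begin{align*}
\int_\Omega u^2\int_0^\infty(\partial_tq)^2\dd t\dd x
\le2\int_\Omega|\nabla u|^2\dd x.
\end{align*}
The theorem follows because, by the Cauchy--Schwarz inequality,
\[
\frac{q(t,x)^2}t=\frac1t\left[\int_0^t\partial_sq(s,x)\dd s\right]^2
\le\int_0^\infty[\partial_sq(s,x)]^2\dd s\qquad\text{for every }t>0.\qedhere
\]
\end{proof}

\section{Smoothed maxima and the capacitary Hardy inequality}\label{sec:hardy}

We now merge the profiles belonging to different locations and scales. Their sum
could exceed one, but their maximum cannot.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $B_1,B_2,\dots$ be the closed balls with rational center and radius, and let
$q_j:=q_{F\cap B_j}$ be given by Theorem~\ref{thm:heating}. For $N\in\mathbb N$
and $j\le N$, set
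\begin{align*}
Q_N:=\frac1N\log\left(\frac1N\sum_{i=1}^Ne^{Nq_i}\right)
\quad\text{and}\quad
\theta_j:=\frac{e^{Nq_j}}{\sum_{i=1}^Ne^{Nq_i}}.
\end{align*}
Then $Q_N$ is smooth, $Q_N(0,\cdot)=0$, and
\begin{align}\label{eq:softmax}
\max_{j\le N}q_j-\frac{\log N}N\le Q_N\le\max_{j\le N}q_j<1.
\end{align}
Since $\nabla Q_N=\sum_j\theta_j\nabla q_j$ and
$\nabla\theta_j=N\theta_j(\nabla q_j-\nabla Q_N)$, we also have
\begin{align*}
\Delta Q_N=\sum_{j=1}^N\theta_j\Delta q_j
+N\sum_{j=1}^N\theta_j|\nabla q_j-\nabla Q_N|^2
\ge\sum_{j=1}^N\theta_j\partial_tq_j=\partial_tQ_N\ge0.
\end{align*}
Thus $Q_N$ is a heating profile. By \eqref{eq:softmax},
\begin{align*}
V(x):=\sup_{j\in\mathbb N}\,\sup_{t>0}\frac{q_j(t,x)^2}t
\le\liminf_{N\to\infty}\,\sup_{t>0}\frac{Q_N(t,x)^2}t.
\end{align*}
These suprema are lower semicontinuous in $x$, so Theorem~\ref{thm:energy} and
Fatou's lemma give
\begin{align}\label{eq:V}
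\int_\Omega Vu^2\dd x\le2\int_\Omega|\nabla u|^2\dd x.
\end{align}

Fix $x\in\Omega$ with $d_\alpha(x)<\infty$, a radius $r$ admissible in
\eqref{eq:distance}, and $R>r$. Choose $j$ with
$\overline{B(x,r)}\subset B_j\subset\overline{B(x,R)}$. The set $F\cap B_j$
contains $\overline{F\cap B(x,r)}$, so its capacity is at least
$\alpha\kappa_nr^{n-2}$. By Theorem~\ref{thm:heating},
\begin{align*}
V(x)\ge\frac{q_j(T_nR^2,x)^2}{T_nR^2}
\ge\frac{a_n^2\alpha^2}{4T_nR^2}\left(\frac rR\right)^{2(n-2)}.
\end{align*}
Let $R\to r$, and then let $r\to d_\alpha(x)$ through admissible radii. This gives
$V(x)\ge2\alpha^2C_n^{-1}d_\alpha(x)^{-2}$, which also holds if
$d_\alpha(x)=\infty$. Inserting this bound into \eqref{eq:V} proves (i).
\end{proof}

\section{Tubes of codimension two and the optimal exponent}\label{sec:sharp}

In this section, $m:=n-2$ and points are written as $x=(z,y)\in\R^m\times\R^2$.
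We begin with the capacity of a tube.

\begin{lemma}\label{lem:tube}
For $R\ge1$, the set $Z_R:=\{(\zeta,0):|\zeta|\le R\}+\overline{B(0,1)}$ satisfies
\begin{align*}
\capa(Z_R)\ge\frac{\kappa_nR^m}{2+m\log R}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\omega$ be the volume of the unit ball of $\R^m$. Let $\mu$ be the
convolution of $\kappa_n\omega^{-1}\sigma_1$ with $m$-dimensional Lebesgue measure
on $\{(\zeta,0):|\zeta|\le R\}$. It is supported in $Z_R$ and has mass
$\kappa_nR^m$. By \eqref{eq:newton},
\begin{align*}
U^\mu(z,y)\le\frac1\omega\int_{|\zeta|\le R}\max\{1,|z-\zeta|\}^{-m}\dd\zeta
\le2+m\log R,
\end{align*}
since the region $|z-\zeta|\le R$ contributes at most $1+m\log R$ and the rest
contributes at most $1$. Now apply Lemma~\ref{lem:dual} to $\mu/(2+m\log R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $L:=(3^mn\alpha)^{-1}$, $H:=Le^L$, and
\begin{align*}
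\Omega=\Omega_\alpha:=\left\{(z,y):|z|<H,\ 1<|y|<e^L\right\},
\end{align*}
a bounded connected open set. We claim that
\begin{align}\label{eq:upper}
d_\alpha(x)\le8|y|\qquad\text{for every }x=(z,y)\in\Omega.
\end{align}
Suppose first that $L\ge1$, and put $R:=|y|\in(1,e^L)$. The set $(z,0)+Z_R$ lies
in $F$, and it lies in $B(x,3R)$ because $\sqrt2R+1<3R$. By Lemma~\ref{lem:tube},
its capacity is at least $\kappa_nR^m/(nL)=\alpha\kappa_n(3R)^m$. Hence
$d_\alpha(x)\le3|y|$. If $L<1$, then $\Omega\subset B(0,4)$. For every $r>8$, the
set $\overline{F\cap B(x,r)}$ therefore contains $\partial B(x,r)$, whose capacity
is at least $\kappa_nr^m$ by \eqref{eq:newton} and Lemma~\ref{lem:dual}. Hence
$d_\alpha(x)\le8\le8|y|$, and \eqref{eq:upper} is proved.

Fix $\eta\in C_{\rm c}^\infty(\{z\in\R^m:|z|<1\})$ and
$\phi\in C_{\rm c}^\infty((0,1))$, both of unit $L^2$ norm and independent of
$\alpha$. Define $u_\alpha\in C_{\rm c}^\infty(\Omega)$ by
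\begin{align*}
u_\alpha(z,y):=H^{-\frac m2}\,\eta\left(\frac zH\right)
\phi\left(\frac{\log|y|}L\right).
\end{align*}
In polar coordinates with $|y|=e^{Ls}$, the measure $|y|^{-2}\dd y$ becomes
$2\pi L\dd s$. Therefore
\begin{align*}
\int_\Omega\frac{u_\alpha^2}{|y|^2}\dd x=2\pi L
\quad\text{and}\quad
\int_\Omega|\nabla u_\alpha|^2\dd x
\le\frac{2\pi}L\|\phi'\|_{L^2}^2+\frac{2\pi Le^{2L}}{H^2}\|\nabla\eta\|_{L^2}^2
=\frac{2\pi M}L,
\end{align*}
where $M:=\|\phi'\|_{L^2}^2+\|\nabla\eta\|_{L^2}^2$. Together with
\eqref{eq:upper}, this yields
\begin{align*}
\int_\Omega\frac{u_\alpha^2}{d_\alpha^2}\dd x
\ge\frac{L^2}{64M}\int_\Omega|\nabla u_\alpha|^2\dd x,
\end{align*}
which is (ii) with $c_n:=(64\cdot9^mn^2M)^{-1}$.
\end{proof}

\section{Consequences for Brownian absorption}\label{sec:brownian}

The proof of Theorem~\ref{thm:main} is complete. We close by noting that the two
probabilistic results from which it was first deduced,
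\cite[Theorems~1.1 and~1.2]{CXYYZ}, also follow, with the same constants. Let $X$
be Brownian motion with generator $\Delta$ and let $\tau_\Omega$ be its exit time
from $\Omega$. For $p\in(0,1)$, put
$\tau_p(x):=\inf\{t>0:\mathbb P_x(\tau_\Omega\le t)\ge p\}$.

\begin{corollary}
For $p\in(0,1)$ and $u\in C_{\rm c}^\infty(\Omega)$,
\begin{align*}
\int_\Omega\frac{u^2}{\tau_p}\dd x\le\frac2{p^2}\int_\Omega|\nabla u|^2\dd x.
\end{align*}
Moreover, if $x\in\Omega$ and a compact set $K\subset F\cap\overline{B(x,r)}$ has
$\capa(K)\ge\beta\kappa_nr^{n-2}$, then
$\mathbb P_x(\tau_\Omega\le T_nr^2)\ge\frac{a_n\beta}2$.
\end{corollary}

\begin{proof}
The function $q(t,x):=\mathbb P_x(\tau_\Omega\le t)$ on $\R\times\Omega$ has the
parabolic mean value property, by the strong Markov property. It is therefore a
smooth solution of the heat equation. It vanishes for $t\le0$ and is
nondecreasing in $t$. It is less than one because $X$ remains in a small ball up
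to time $t$ with positive probability. Thus $q$ is a heating profile. If
$\tau_p(x)<\infty$, then $q(\tau_p(x),x)=p$, so the first assertion follows from
Theorem~\ref{thm:energy}.

Next, let $D$ be a bounded open set with $x\in D$ and $\overline D\subset\Omega$.
The function $q_K$ of Section~\ref{sec:capacity} solves the heat equation, so
$s\mapsto q_K(t-s,X_s)$, stopped at $\min\{t,\tau_D\}$, is a bounded martingale.
Since $q_K(0,\cdot)=0$ and $q_K<1$, we get $q_K(t,x)\le\mathbb P_x(\tau_D\le t)$.
Letting $D$ increase to $\Omega$ gives $q_K(t,x)\le q(t,x)$, and the second
assertion follows from Theorem~\ref{thm:heating}.
\end{proof}

\end{document}
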